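# A Brenier theorem for stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the optimal stationary coupling of two stationary processes is unique and is given by a shift-equivariant map. The source must have conditional densities, and both processes must mix at a summable rate. No convexity, smoothness or weak-interaction assumption is placed on the laws, and the cost may be any twisted cost. For the quadratic cost, the map is the limit of the finite-dimensional Brenier maps and is the gradient of a convex function in every finite set of coordinates. For bounded processes it can be estimated consistently from two sample paths. We also show that the conclusion can fail when the source is Gaussian white noise and the target is a factor of an i.i.d. process.

## 1. Introduction

Let $X=(X_j)_{j\in\mathbb Z}$ and $Y=(Y_j)_{j\in\mathbb Z}$ be stationary processes with laws $\mu$ and $\nu$, and let $\sigma$ denote the shift. A *joining* is a shift-invariant coupling of $\mu$ and $\nu$. The stationary optimal transport problem is
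$$S=\min_{\text{joinings}}\mathbb E\,c(X_0,Y_0).$$
For the Hamming cost this is Ornstein's $\bar d$-distance. For costs such as $|x-y|^2$ it is the $\bar\rho$-distance of Gray, Neuhoff and Shields [GNS].

O'Connor, McGoff and Nobel [OMN] studied this problem statistically. For finite alphabets they constructed estimators that converge to the *set* of optimal joinings, and they proposed extending the theory to continuous state spaces. There the first question is what an optimal plan looks like.

In $\mathbb R^n$, Brenier's theorem [B] answers this: if the source has a density, the optimal plan is unique and is a map. Kolesnikov and Zaev [KZ, §1] posed the corresponding problem for stationary processes. When is there an optimal transport map that commutes with the shift?

### Previous results

To my knowledge, the following were the best results on this problem.

- Optimal joinings are explicit for pairs of i.i.d. processes and for pairs of Gaussian processes [GNS].
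- Rüschendorf and Sei [RS] showed that equivariant maps built from gradients of convex functions are optimal between a process and its image. This gives examples, but not a map onto a prescribed target.
- Kolesnikov and Zaev [KZ] constructed an optimal equivariant map from a class of stationary Gibbs measures to the standard Gaussian product measure. Their estimates use uniform log-concavity of the target.

The Brenier theorem on Wiener space [FU] needs finite total cost, so it does not apply to distinct stationary laws.

### Results

Let $X_j$ take values in $\mathbb R^d$ and $Y_j$ in a Polish space. Let $\beta_X(k)$ be the total variation distance between the joint law of $(X_j)_{j\le0}$ and $(X_j)_{j\ge k}$ and the product of their laws. Define $\beta_Y$ likewise. We use three hypotheses.

**(AC)** The conditional law of $X_0$ given $(X_j)_{j\ne0}$ is almost surely absolutely continuous.

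**(Tw)** The functions $c\ge0$ and $\nabla_xc$ are continuous, and $y\mapsto\nabla_xc(x,y)$ is injective for every $x$. There are measurable $A,B\ge0$ with $A(X_0),B(Y_0)\in L^2$ such that
$$c(x,y)\le (A(x)+B(y))^2,\qquad \sup_{|x'-x|\le1}|\nabla_xc(x',y)|\le A(x)+B(y).$$

**(Mix)** For some $p\in(2,\infty]$, we have $A(X_0),B(Y_0)\in L^p$ and $\sum_k(\beta_X(k)+\beta_Y(k))^{1-2/p}<\infty$.

For the quadratic cost, (Tw) only asks for finite second moments. If the processes are also bounded, (Mix) only asks for summable $\beta$-coefficients. Condition (AC) holds for i.i.d. sequences with a density and for Markov chains with transition densities. It also holds for any stationary signal plus independent i.i.d. noise with a density.

Write $\mu_n,\nu_n$ for the laws of the blocks $X_1^n,Y_1^n$. Let $C_n$ be their optimal transport cost for $c_n=\sum_{j=1}^n c(x_j,y_j)$. Define the *defect*
$$\Delta_n=nS-C_n\ge0 .$$

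**Theorem 1.** *Assume (AC), (Tw) and (Mix). Then there is exactly one optimal joining. It is the law of $(X,T(X))$ for a measurable map $T$ with $T\circ\sigma=\sigma\circ T$. The same holds if (Mix) is replaced by the weaker condition $\liminf_n\Delta_n<\infty$.*

Call a map $T$ *locally cyclically monotone* if there is a set of full $\mu$-measure on which
$$\sum_{i=1}^r\langle T(x^i),x^{i+1}-x^i\rangle\le0\qquad(x^{r+1}=x^1)$$
whenever the sequences $x^1,\dots,x^r$ agree outside a finite set.

**Theorem 2.** *In Theorem 1, let $c(x,y)=|x-y|^2$ on $\mathbb R^d\times\mathbb R^d$.*

1. *If $\nabla\Phi_n$ is the Brenier map from $\mu_n$ to $\nu_n$, then $\frac1n\mathbb E|\nabla\Phi_n(X_1^n)-T(X)_1^n|^2\to0$.*
2. *$T$ is locally cyclically monotone. For each finite $F\subset\mathbb Z$ and almost every $x_{F^c}$, the map $x_F\mapsto T(x)_F$ agrees almost surely with the gradient of a convex function.*
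3. *If $X$ is i.i.d., then $T$ is the only equivariant, locally cyclically monotone map that sends $\mu$ to $\nu$.*
4. *If $Y$ also satisfies (AC), then $T$ is an isomorphism of the two measure-preserving systems.*

Part 3 is the stationary form of McCann's uniqueness theorem [M]. For example, every irreducible aperiodic stationary Markov chain on a finite subset of $\mathbb R$ is, in exactly one way, an equivariant and locally cyclically monotone image of Gaussian white noise.

Condition (AC) cannot be weakened to a density for $X_0$. Let $G,G'$ be Gaussian white noises, and put $X_j=(G_j,G_{j+1})$ and $Y_j=(G'_j,-G'_{j+1})$. Then $\mathbb E\langle X_0,Y_0\rangle=0$ under every joining, so every joining is optimal.

When $X$ is i.i.d., an obvious necessary condition for Theorem 1 is that $Y$ be a *factor* of $X$, meaning that some equivariant map sends $\mu$ to $\nu$. This condition cannot replace (Mix).

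**Theorem 3.** *Let $X$ be i.i.d. $N(0,1)$ and let the cost be quadratic. There is a $\{\pm1\}$-valued factor of $X$ whose law has an optimal joining with $\mu$ that is not given by a map.*

Finally we return to the statistical problem of [OMN].

**Theorem 4.** *Suppose $\sum_k(\beta_X(k)+\beta_Y(k))<\infty$, and $N$ consecutive values of each process are observed.*

1. *Let both processes take values in $[0,1]^d$, let (AC) hold, and let the cost be quadratic. With $k=\lfloor\sqrt{\log N}\rfloor$, the estimator $\hat T$ of Section 7 satisfies*
$$\mathbb E\int\tfrac1k|\hat T(x_1^k)-T(x)_1^k|^2\,d\mu(x)\to0 .$$
2. *For finite alphabets, $S$ can be estimated with expected error $O(1/\log N)$. This rate is minimax optimal, already for the Hamming cost on eight letters and processes with $\beta(3)=0$.*

The bound in [OMN] gives $O(\log\log N/\log N)$ under exponential $\phi$-mixing.

### Method

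The $n$-block problem always has a Monge solution. But a coordinate of that solution may depend on more and more distant inputs as $n$ grows, and then the limiting plan is random.

The general existence criterion in [KZ, §3] rules this out by assuming that the Kantorovich duality slack tends to zero. Mixing only shows that the slack is bounded. Our main step is to show that a bounded slack suffices. Any randomness in $Y$ given $X$ yields a small gain at one site. At very widely separated sites these gains add up, and their sum exceeds any bound. The comparison of a bulk gain with a boundary cost is in the spirit of the Imry–Ma and Aizenman–Wehr arguments [AW].

## 2. Mixing bounds the defect

**Averaging.** Let $\pi_n$ be couplings of $\mu_n$ and $\nu_n$. Extend $\pi_n$ to a coupling of $\mu$ and $\nu$ by sampling the remaining coordinates from their conditional laws. Let $\bar\pi_n$ be the average of its images under $\sigma,\dots,\sigma^n$.

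The set of couplings of $\mu$ and $\nu$ is weakly compact. Every limit point of $\bar\pi_n$ is a joining. By lower semicontinuity, its cost is at most the lower limit of $\frac1n\int c_n\,d\pi_n$ along the subsequence. Taking $\pi_n$ optimal gives the standard facts that optimal joinings exist and $C_n/n\to S$.

We use Goldstein's maximal coupling theorem [G]. It states that two random sequences with Polish-valued coordinates can be coupled so that, for all $k$ simultaneously, the probability that they differ at some index $\ge k$ equals the total variation distance between the laws of their tails from index $k$.

**Lemma 5.** *For all $n,m$, there is a coupling of $X\sim\mu_{n+m}$ and $\tilde X\sim\mu_n\otimes\mu_m$ with $X_1^n=\tilde X_1^n$ and $\mathbb P(X_{n+k}\ne\tilde X_{n+k})\le\beta_X(k)$ for $1\le k\le m$. Under (Mix),*
$$\sup_n\Delta_n\le\Gamma:=\big(\|A(X_0)\|_p+\|B(Y_0)\|_p\big)^2\sum_k(\beta_X(k)+\beta_Y(k))^{1-2/p}.$$

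*Proof.* Apply Goldstein's theorem to $(X_{n+1},\dots,X_{n+m},X_1^n)$, with the block $X_1^n$ as the last entry, and to the same sequence for $\tilde X$. The tails from index $k\le m$ are within $\beta_X(k)$ in total variation, and the last entries have the same law. This proves the first claim.

Next let $(\tilde X,\tilde Y)$ be the independent concatenation of optimal plans for lengths $n$ and $m$. Attach $X$ to $\tilde X$ and $Y$ to $\tilde Y$ by the first claim. The cost at site $n+k$ can increase only on an event of probability at most $\beta_X(k)+\beta_Y(k)$. On that event it increases by at most $(A(X_{n+k})+B(Y_{n+k}))^2$.

Hölder's inequality gives $C_{n+m}\le C_n+C_m+\Gamma$. Hence $C_{rn}\le r(C_n+\Gamma)$. Divide by $r$ and let $r\to\infty$. ∎

## 3. An inequality on the discrete cube

For a function $f$ on $\{\pm1\}^M$, let $\partial_kf$ be half the difference between its values at $z_k=1$ and at $z_k=-1$. Write $z_{<k}=(z_1,\dots,z_{k-1})$.

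**Lemma 6.** *Let $M\ge2$. On one probability space, let $f$ be a random function on $\{\pm1\}^M$ with $\sum_zf(z)=0$. Let $s,t$ be random points of $\{\pm1\}^M$, and let $\xi_1,\dots,\xi_M,D$ be integrable random variables. Suppose that, for constants $\gamma,\Lambda$ and every $k$:*

- *(a) the law of $(f,s,t_{<k})$ is unchanged when $s_k$ is replaced by $-s_k$;*
- *(b) $\mathbb E[t_k\mid f,s]=0$;*
- *(c) $\mathbb E(\partial_kf(s))^2\le\Lambda^2$;*
- *(d) $\mathbb E[\xi_k(s_k-t_k)]\ge\gamma$;*
- *(e) almost surely, $f(z)-f(s)\le\sum_i\xi_i(z_i-s_i)+D$ for all $z$.*

*Then for every integer $1\le K\le M$,*
$$\mathbb ED\ge K\gamma-2^KK^2\Lambda\sqrt{2/(M-1)} .$$

*Proof.* By (a), $s$ is uniform and independent of $f$. Expand $f(z)=\sum_{U\neq\emptyset}\hat f(U)\prod_{i\in U}z_i$. By (c), the coefficients are square integrable. Grouping the terms by $\max U$ gives
$$f(z)=\sum_kz_k\,m_k(z),$$
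where $m_k$ is determined by $f$ and depends on $z$ only through $z_{<k}$.

For $i<k$ let $b_{ik}\ge0$ be given by
$$b_{ik}^2=\mathbb E(\partial_im_k(s))^2=\mathbb E\sum_{U\ni i,\ \max U=k}\hat f(U)^2 .$$
By (c), $\sum_{k>i}b_{ik}^2\le\Lambda^2$ for each $i$. So the mean of $b_{ik}$ over the $\binom M2$ pairs is at most $\Lambda\sqrt{2/(M-1)}$. Averaging over $K$-element sets, we find a deterministic set $J$ with $|J|=K$ and
$$\sum_{i<k,\ i,k\in J}b_{ik}\le\binom K2\Lambda\sqrt{2/(M-1)}.\tag{1}$$

Put $s'_k=t_k$ for $k\in J$ and $s'_k=s_k$ otherwise. Since $\mathbb Ef(s)=0$, conditions (d) and (e) give
$$\mathbb Ef(s')\le-K\gamma+\mathbb ED.\tag{2}$$

We now show that $\mathbb Ef(s')=\sum_k\mathbb E[s'_km_k(s')]$ is small. If $k\notin J$, the $k$th term vanishes by (a), because $m_k(s')$ is a function of $(f,s_{<k},t_{<k})$.

If $k\in J$, then $\mathbb E[t_km_k(s)]=0$ by (b). So the $k$th term is at most $\mathbb E|m_k(s')-m_k(s)|$ in absolute value. Let $s^U$ be $s$ with the signs in $U$ reversed. Changing one coordinate at a time gives
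$$|m_k(s')-m_k(s)|\le2\sum_{i\in J,\,i<k}\ \sum_{U\subset J}|\partial_im_k(s^U)| .$$
Each $s^U$ is uniform and independent of $f$, so each summand has mean at most $b_{ik}$. Thus $|\mathbb Ef(s')|$ is at most $2^{K+1}$ times the left side of (1). Combine this with (2). ∎

## 4. Proof of Theorem 1

By Lemma 5, it is enough to assume that $\Delta_n\le\Gamma<\infty$ for infinitely many $n$. Let $(X,Y)$ have the law of any optimal joining.

**Claim.** $\nabla_xc(X_0,Y_0)$ is almost surely a function of $X$.

The theorem follows from the claim. By injectivity in (Tw), two conditionally independent copies of $Y_0$ given $X$ must agree. So $Y_0=T_0(X)$ for a measurable $T_0$, and by stationarity $Y_j=T_0(\sigma^jX)$. The average of two optimal joinings is optimal, so it is also carried by a graph. The two joinings therefore coincide.

Suppose the claim fails. After relabelling coordinates, $g=\partial_{x^{(1)}}c(X_0,Y_0)$ is not a function of $X$. Put
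$$V=\tfrac12\big(\mathbb E[\tanh g\mid X]-\tanh g\big),\qquad\kappa=-\mathbb E[gV].$$
Then $|V|\le1$ and $\mathbb E[V\mid X]=0$. Also $\kappa=\frac12\mathbb E\operatorname{Cov}(g,\tanh g\mid X)>0$, because $\tanh$ is strictly increasing.

### Step 1. Small flips

Let $0<\varepsilon\le1$. For $v\in\mathbb R^d$ put $\chi(v)=1$ if $\lfloor v^{(1)}/\varepsilon\rfloor$ is odd, and $\chi(v)=-1$ otherwise. The map
$$\tau v=v-\varepsilon\chi(v)e_1$$
is an involution that preserves Lebesgue measure and reverses $\chi$. Write $v^{\pm}$ for the member of $\{v,\tau v\}$ with $\chi=\pm1$, so that $v^+=v^-+\varepsilon e_1$. Let $\tau_j$ apply $\tau$ to the $j$th entry of a sequence.

Let $\varrho(\cdot\mid x_{\ne0})$ be a jointly measurable version of the density in (AC). Define
$$\alpha_0(x)=\min\Big\{1,\frac{\varrho(\tau x_0\mid x_{\ne0})}{\varrho(x_0\mid x_{\ne0})}\Big\},\qquad\alpha_j=\alpha_0\circ\sigma^j,$$
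with $\alpha_0=0$ where the denominator vanishes. The measure $\alpha_j\mu$ is $\tau_j$-invariant, because $\min(\varrho,\varrho\circ\tau)$ is $\tau$-invariant. Continuity of translation in $L^1$ and dominated convergence give $\int\alpha_0\,d\mu\to1$ as $\varepsilon\to0$.

For fixed $\varepsilon$ and any bounded measurable $F$,
$$\int\alpha_j\,|F\circ\tau_j-F|\,d\mu\to0\qquad\text{as }|j|\to\infty.\tag{3}$$
To see this, let $F'$ depend on finitely many coordinates, not including $j$. Since $\alpha_j\mu\le\mu$ is $\tau_j$-invariant, the integral is at most $2\|F-F'\|_{L^1(\mu)}$. Functions of finitely many coordinates are dense in $L^1(\mu)$.

### Step 2. The gain at one site

Given $(X,Y)$, draw conditionally independent variables

- $a_j\in\{0,1\}$ with mean $\alpha_j(X)$;
- $t_j\in\{\pm1\}$ with mean $V(\sigma^jX,\sigma^jY)$;
- $u_j\in\{\pm1\}$ with mean $0$.

Put $s_j=\chi(X_j)$ if $a_j=1$, and $s_j=u_j$ if $a_j=0$. Put
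$$\xi_j=\tfrac12a_j\big(c(X_j^+,Y_j)-c(X_j^-,Y_j)\big).$$

As $\varepsilon\to0$, we have $\mathbb P(a_0=0)\to0$, and $2\xi_0/\varepsilon\to g$ in $L^1$ by (Tw) and dominated convergence. Moreover $\mathbb E[g\chi(X_0)]\to0$, because $X_0$ has a density and $\chi\to0$ weak-$*$ in $L^\infty(\mathbb R^d)$. Hence
$$\tfrac2\varepsilon\,\mathbb E[\xi_0(s_0-t_0)]\to-\mathbb E[gV]=\kappa .$$
Fix $\varepsilon$ from now on so that
$$\gamma:=\mathbb E[\xi_0(s_0-t_0)]>0.$$

### Step 3. Widely separated sites

Fix $M\ge2$ and $\delta>0$. We will choose sites $1\le j_1<\dots<j_M$. From now on $a_k,s_k,t_k,\xi_k$ denote the variables at site $j_k$, and $a,s,t,\xi$ denote the resulting $M$-vectors.

Let $\omega=(X,a,s)$. Let $R_k$ be the involution that reverses $s_k$ and, if $a_k=1$, also applies $\tau_{j_k}$ to $X$. We claim that the sites can be chosen so that
$$d_{TV}\big(\operatorname{law}(\omega,t_{<k}),\operatorname{law}(R_k\omega,t_{<k})\big)\le\delta\qquad\text{for all }k.\tag{4}$$

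On $\{a_k=0\}$ the two laws agree, since $s_k$ is then an independent fair sign.

For the event $\{a_k=1\}$, let $q_k(\cdot\mid x)$ be the conditional law of $t_{<k}$ given $X=x$. Given $X$, the $a_i$ are independent of one another and of $t$. So on this event the law of $(X,t_{<k},(a_i)_{i\ne k})$ is
$$\alpha_{j_k}(x)\mu(dx)\otimes q_k(\cdot\mid x)\otimes\bigotimes_{i\ne k}\operatorname{Bernoulli}(\alpha_{j_i}(x)).$$
The first factor is $\tau_{j_k}$-invariant, and $s$ is determined by $X$, $a$ and the independent signs $u_j$. The distance in (4) is therefore at most
$$\sum_{w\in\{\pm1\}^{k-1}}\int\alpha_{j_k}(x)\,|q_k(w\mid\tau_{j_k}x)-q_k(w\mid x)|\,d\mu+\sum_{i\ne k}\int\alpha_{j_k}|\alpha_{j_i}\circ\tau_{j_k}-\alpha_{j_i}|\,d\mu .$$

By stationarity, each integral in the second sum depends only on $j_k-j_i$. By (3) with $F=\alpha_0$, that sum is at most $\delta/2$ once all the gaps are large enough.

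The function $q_k$ depends on $j_1,\dots,j_{k-1}$ but not on $j_k$. So if we choose the sites in increasing order, (3) lets us also make the first sum at most $\delta/2$. This proves (4).

### Step 4. The Kantorovich potential on a cube

Choose $n\ge j_M$ with $\Delta_n\le\Gamma$. The cost $c_n$ is continuous, nonnegative and dominated by a sum of integrable functions of $x$ and of $y$. By Kantorovich duality [V, Theorem 5.10], there are $\varphi\in L^1(\mu_n)$ and $\psi\in L^1(\nu_n)$, with values in $[-\infty,\infty)$, such that $\varphi(x)+\psi(y)\le c_n(x,y)$ everywhere. Equality holds almost surely under an optimal block plan.

Regard $\varphi,\psi,c_n$ as functions of infinite sequences, and put
$$D=c_n(X,Y)-\varphi(X)-\psi(Y).$$
Then $D\ge0$ and $\mathbb ED=\Delta_n\le\Gamma$.

For $z\in\{\pm1\}^M$, let $X^z$ be $X$ with $X_{j_k}$ replaced by $X_{j_k}^{z_k}$ for every $k$ with $a_k=1$. Thus $X^s=X$. Define
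$$f(z)=\varphi(X^z)-2^{-M}\sum_{z'}\varphi(X^{z'}),$$
and set $f\equiv0$ if any of the values $\varphi(X^{z'})$ is infinite. The function $f$ is determined by $\omega$ and is unchanged by every $R_k$. When all the values are finite, the inequality $\varphi(X^z)+\psi(Y)\le c_n(X^z,Y)$ reads
$$f(z)-f(s)\le\sum_k\xi_k(z_k-s_k)+D.\tag{5}$$

We next bound the increments of $\varphi$ uniformly in $n$. If $(X_1^n,Y^*)$ is an optimal block plan, then almost surely
$$\varphi(\tau_jX)-\varphi(X)\le c(\tau X_j,Y_j^*)-c(X_j,Y^*_j)\le A(X_j)+B(Y_j^*).$$
The function $\varphi\circ\tau_j-\varphi$ is finite $\alpha_j\mu$-almost everywhere and changes sign under $\tau_j$. Its positive and negative parts therefore have the same distribution under $\alpha_j\mu$. It follows that
$$\int\alpha_j(\varphi\circ\tau_j-\varphi)^2d\mu\le\Lambda^2:=2\big(\|A(X_0)\|_2+\|B(Y_0)\|_2\big)^2.\tag{6}$$
In particular $\mathbb E(\partial_kf(s))^2\le\Lambda^2$.

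### Step 5. Passing to the limit

Keep $M$ fixed and let $\delta\to0$ along a sequence. The sites and $n$ vary with $\delta$.

By (4), any composition of distinct $R_k$ changes the law of $\omega$ by at most $M\delta$. These compositions move $s$ to every vertex of the cube. Consider the event that $z\mapsto\varphi(X^z)$ is infinite at some vertex or changes by more than $r$ along some edge. By (6) and Chebyshev's inequality, its probability is at most
$$M2^M(\Lambda^2/r^2+M\delta).$$
So the laws of $f$ are tight, and (5) holds with probability tending to one.

The variables $D$ are nonnegative with bounded means. For each $k$, the law of $(\xi_k,s_k,t_k)$ does not depend on $\delta$. Hence $(f,s,t,\xi,D)$ converges in law along a subsequence. The limit satisfies the hypotheses of Lemma 6:

- Condition (a) follows from (4) and the invariance of $f$ under $R_k$.
- Condition (b) holds before the limit, since $\mathbb E[t_k\mid\omega]=\mathbb E[V\circ\sigma^{j_k}\mid X]=0$. It passes to the limit because it says that $\mathbb E[t_kF(f,s)]=0$ for all bounded continuous $F$.
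- Condition (c), and the bound $\mathbb ED\le\Gamma$, follow from Fatou's lemma.
- Condition (d) concerns only the fixed law of $(\xi_k,s_k,t_k)$.
- Condition (e) follows because (5) defines a closed set.

Lemma 6 now gives
$$\Gamma\ge K\gamma-2^KK^2\Lambda\sqrt{2/(M-1)}\qquad\text{for all }K\le M.$$
The constants $\Gamma,\gamma,\Lambda$ do not depend on $K$ or $M$. Letting $M\to\infty$ and then $K\to\infty$ gives a contradiction. This proves the claim and Theorem 1. ∎

## 5. The quadratic cost

Let $W_2$ be the quadratic Wasserstein distance. Uniqueness implies that every nearly optimal block plan is close to $T$.

**Lemma 7.** *In the setting of Theorem 2, let $n\to\infty$ along any sequence, and let $Z^n\in(\mathbb R^d)^n$ be defined jointly with $X$. Suppose that*
$$W_2^2(\operatorname{law}Z^n,\nu_n)=o(n),\qquad\mathbb E|X_1^n-Z^n|^2\le nS+o(n).$$
*Then $\mathbb E|Z^n-T(X)_1^n|^2=o(n)$.*

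*Proof.* After changing $Z^n$ by $o(\sqrt n)$ in $L^2$, we may assume that it has law $\nu_n$. Extend it to a sequence with law $\nu$, and average the joint law with $X$ over shifts as in Section 2. Every limit point of these averages $\bar\pi_n$ is an optimal joining. So $\bar\pi_n$ converges to the law of $(X,T(X))$.

Let $F$ be bounded and continuous. The function $|y_0-F(x)|^2$ is continuous, and it is uniformly integrable because the law of $y_0$ is fixed. Its $\bar\pi_n$-integral therefore tends to $\|T_0-F\|_{L^2(\mu)}^2$. Since the first marginal of $\bar\pi_n$ is $\mu$,
$$\limsup_n\int|y_0-T_0(x)|^2d\bar\pi_n\le4\|T_0-F\|^2_{L^2(\mu)}.$$
The right side can be made arbitrarily small. The integral on the left equals $\frac1n\mathbb E|Z^n-T(X)_1^n|^2$. ∎

*Proof of Theorem 2.* Mixtures of absolutely continuous laws are absolutely continuous. Revealing coordinates one at a time, we see from (AC) that $X_F$ has a conditional density given $X_{F^c}$, for every finite $F$. In particular the Brenier map $\nabla\Phi_n$ exists.

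**Part 1.** Apply Lemma 7, using $C_n\le nS$.

**Part 2.** By Part 1, averaging over positions and stationarity, for each $w\ge1$ there is an interval $I_w\supset[-w,w]$ whose Brenier map $\nabla\Phi_{I_w}$ satisfies
$$\mathbb E\sum_{|j|\le w}|\nabla\Phi_{I_w}(X_{I_w})_j-T(X)_j|^2\le2^{-w}.$$
These maps converge to $T$ almost surely in every coordinate. Each is cyclically monotone on a set of full measure. For sequences that agree outside a finite set, the cyclic inequality involves only finitely many coordinates, so it passes to the limit.

By Rockafellar's theorem, a cyclically monotone set lies in the subdifferential of a convex function. That subdifferential has at most one element at Lebesgue-almost every point. Since $X_F$ has a conditional density, this gives the second assertion.

**Part 3.** Let $T'$ be another such map, and put $Y=T'(X)$ and $I=[1,n]$. Let $\nu^w$ be the conditional law of $Y_I$ given $X_{I^c}=w$. Given $X_{I^c}=w$, the block $X_I$ has law $\mu_n$, and $Y_I$ is the gradient of a convex function of it. This coupling is optimal, so
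$$n\,\mathbb E|X_0-Y_0|^2=\mathbb E\,W_2^2(\mu_n,\nu^{X_{I^c}}).$$
Resampling $X_{I^c}$ independently gives
$$\mathbb E\,W_2^2(\nu^{X_{I^c}},\nu_n)\le2\sum_{i\in I}\mathbb E\big|Y_i-\mathbb E[Y_i\mid X_I]\big|^2=o(n),$$
by stationarity and martingale convergence. The triangle inequality now yields $\mathbb E|X_0-Y_0|^2\le\lim C_n/n=S$. So $T'=T$ by Theorem 1.

**Part 4.** Apply Theorem 1 with the two processes exchanged. Under the optimal joining, each process is then an equivariant function of the other. ∎

## 6. Proof of Theorem 3

We construct a target for which entropy-regularized plans at a fixed positive temperature are asymptotically optimal for the unregularized problem. The mechanism is the freezing seen in Derrida's random energy model [D]. Gaussian integration by parts then shows that these plans stay random.

### Preliminaries

Here $X$ is i.i.d. $N(0,1)$ and $Y_j\in\{\pm1\}$, so optimal joinings maximize $\mathbb E X_0Y_0$. Write $H$ for entropy, $I$ for mutual information, $h$ for the entropy rate and $h_2$ for the binary entropy function, all with natural logarithms. For $0\le\eta\le1$, set
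$$Q_n^\eta(\nu)=\sup\big\{\mathbb E\langle X_1^n,Y_1^n\rangle+\eta H(Y_1^n\mid X_1^n)\big\},$$
where the supremum is over couplings of $\mu_n$ and $\nu_n$. This sequence is subadditive, so $Q^\eta=\lim Q^\eta_n/n$ exists. By Section 2, $Q^0$ is the maximal value of $\mathbb EX_0Y_0$ over joinings. Put
$$\operatorname{gap}(\eta,\nu)=Q^\eta(\nu)-Q^0(\nu).$$
This is nonnegative and nondecreasing in $\eta$. We need four facts.

**(F1)** *$Q^\eta$ and $h$ are $\bar d$-continuous, and $Q_n^\eta$ is continuous in $\nu_n$.* Changing a mean fraction $\delta\le1/2$ of the signs $Y_i$ changes the correlation by at most $2n\sqrt\delta$. It changes the entropy and the conditional entropy by at most $nh_2(\delta)$.

**(F2)** *$G^\eta:=Q^\eta-\eta h$ is weakly upper semicontinuous in $\nu$.* We have
$$Q_n^\eta-\eta H(\nu_n)=\sup\{\mathbb E\langle X_1^n,Y_1^n\rangle-\eta I(X_1^n;Y_1^n)\}.$$
Mutual information is superadditive over blocks because $X$ is i.i.d. So this sequence is subadditive, and $G^\eta$ is an infimum of continuous functions.

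**(F3)** *For $\eta>0$, the supremum is attained by a kernel $\pi(y\mid x)\propto b(y)e^{\langle x,y\rangle/\eta}$.* On the support of $\nu_n$, choose $\log b$ to minimize
$$\mathbb E\log\sum_yb(y)e^{\langle X_1^n,y\rangle/\eta}-\sum_y\nu_n(y)\log b(y).$$
This function of $\log b$ is convex and is coercive modulo constants. The first-order condition says that the $Y$-marginal is $\nu_n$. Gibbs' variational principle then gives optimality.

**(F4)** *For $0<\eta'<\eta$, the optimizer at $\eta'$ satisfies*
$$(\eta-\eta')H(Y_1^n\mid X_1^n)\le Q_n^\eta-Q_n^{\eta'}\le Q_n^\eta-Q_n^0 .$$
This follows by using it as a competitor at $\eta$.

We also use the *soft covering lemma* [W, HV]. Let $(U,Z)$ be a random pair with $U$ finite-valued, and let $R>I(U;Z)$. Draw at least $e^{LR}$ independent words from $\operatorname{law}(U)^{\otimes L}$. Pass a uniformly chosen one through the memoryless channel $\operatorname{law}(Z\mid U)$. Then the total variation distance between the output law and $\operatorname{law}(Z)^{\otimes L}$ tends to zero in expectation as $L\to\infty$.

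### Closing the gap

Let $\mathcal H$ be the class of $\{\pm1\}$-valued functions of finite, irreducible, aperiodic stationary Markov chains. These processes are exponentially $\beta$-mixing. By Theorem 1, they are factors of $X$.

**Lemma 8.** *Let $\nu\in\mathcal H$ have $h(\nu)>0$. Let $0<\eta'<\eta\le1$ and $\varepsilon>0$. Then there is $\nu'\in\mathcal H$ with*
$$\operatorname{gap}(\eta',\nu')\le\varepsilon,\qquad\bar d(\nu,\nu')\le\frac{\operatorname{gap}(\eta,\nu)}{(\eta-\eta')h(\nu)}+\varepsilon .$$

*Proof.* Let $\pi_n$ attain $Q_n^{\eta'}(\nu)$. Let $P_n$ be its correlation $\mathbb E\langle X_1^n,Y_1^n\rangle$, let $I_n$ be its mutual information, and put $H_n=H(\nu_n)$.

Draw $\lceil e^{L(I_n+1)}\rceil$ independent words from $\nu_n^{\otimes L}$, and let $\rho$ be their empirical law. Each word consists of $L$ sub-blocks of length $n$. For fixed $n$, as $L\to\infty$, each of the following holds up to a total variation error whose expectation tends to zero.

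1. Passing the sub-blocks of a $\rho$-word through the channel $\pi_n(dx\mid y)$ gives a standard Gaussian vector. This is soft covering.
2. The first $\lfloor LI_n/H_n\rfloor$ sub-blocks of a $\rho$-word are independent with law $\nu_n$. This is soft covering for the identity channel.
3. A uniformly chosen sub-block of a $\rho$-word has law $\nu_n$. This is the law of large numbers.

Fix realizations of $\rho$ for which all three errors tend to zero.

By property 3, a $\rho$-word has correlation $LP_n+o(L)$ with its channel output. By property 1, that output can be made exactly Gaussian by changing it on an event of probability $o(1)$. The old and new outputs have mean squared norm $O(L)$, so by Cauchy–Schwarz the correlation changes by $o(L)$. Choose $L=L(n)\ge n$ so large that the three errors are at most $1/n$ and the resulting correlation is at least $L(P_n-1)$.

Let $\nu^{(n)}$ be the stationary process that concatenates independent $\rho$-words and, after each word, inserts one independent $\nu_1$-symbol with probability $1/2$. The cycle lengths $nL$ and $nL+1$ are coprime, so $\nu^{(n)}\in\mathcal H$. As $n\to\infty$:

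- $h(\nu^{(n)})\le I_n/n+o(1)$, by counting words.
- $Q^0(\nu^{(n)})\ge P_n/n-o(1)$, by coupling each word to its own Gaussian block.
- $\nu^{(n)}\to\nu$ weakly, by property 3, since a window of fixed length lies inside one sub-block with probability tending to one.

Together with (F2), these give
$$\begin{aligned}\operatorname{gap}(\eta',\nu^{(n)})&=G^{\eta'}(\nu^{(n)})+\eta'h(\nu^{(n)})-Q^0(\nu^{(n)})\\&\le G^{\eta'}(\nu)-\frac{P_n-\eta'I_n}n+o(1)=o(1).\end{aligned}$$

It remains to bound the $\bar d$-distance. Condition on the word boundaries. By property 2, changing a mean fraction at most $1-I_n/H_n+o(1)$ of the symbols turns $\nu^{(n)}$ into a concatenation of independent $\nu$-blocks, with $O(1/n)$ cuts per symbol. By Lemma 5, each cut can be removed with at most $\sum_k\beta_Y(k)$ expected changes. Hence
$$\bar d(\nu,\nu^{(n)})\le\frac{H_n-I_n}{H_n}+o(1)\le\frac{\operatorname{gap}(\eta,\nu)}{(\eta-\eta')h(\nu)}+o(1),$$
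where the last step is (F4). Take $\nu'=\nu^{(n)}$ with $n$ large. ∎

### The example

Let $\nu^0$ be the law of i.i.d. fair signs. Then $Q^0(\nu^0)=\mathbb E|X_0|=\sqrt{2/\pi}$ and $Q^\eta(\nu^0)\le\eta\,\mathbb E\log(2\cosh(X_0/\eta))$. So
$$\operatorname{gap}(\eta,\nu^0)/\eta\le\mathbb E\log(1+e^{-2|X_0|/\eta})\to0\qquad(\eta\to0).$$
By the estimates in (F1), any $\nu$ with $\bar d(\nu,\nu^0)\le1/10$ satisfies
$$h(\nu)\ge\log2-h_2(1/10)>1/3,\qquad Q^0(\nu)\ge\sqrt{2/\pi}-2/\sqrt{10}>0 .$$

Choose $\eta_0$ small and put $\eta_j=\eta_0(1+2^{-j})/2$. Apply Lemma 8 repeatedly with $(\eta,\eta')=(\eta_j,\eta_{j+1})$, taking $\varepsilon$ small enough at each step. This gives $\nu^j\in\mathcal H$ with
$$\bar d(\nu^j,\nu^{j+1})\le2^{-j}/20,\qquad\operatorname{gap}(\eta_j,\nu^j)\to0 .$$

The metric $\bar d$ is complete. By Ornstein's theorem, a $\bar d$-limit of finite-alphabet factors of i.i.d. processes is again such a factor [O, S]. So $\nu^j$ converges to the law $\nu$ of a factor of $X$. We have $Q^0(\nu)>0$, and $\operatorname{gap}(\eta_0/2,\nu)=0$ by (F1).

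Let $\theta=\eta_0/4$, and let $\pi_n$ be the optimizer for $Q_n^\theta(\nu)$ given by (F3). By (F4), its conditional entropy is $o(n)$. Its correlation is therefore $nQ^0(\nu)+o(n)$. So any limit point $\lambda$ of the averages $\bar\pi_n$ is an optimal joining.

On the other hand, the form of the kernel in (F3) gives
$$\partial_{x_i}\mathbb E[Y_i\mid X_1^n=x]=\theta^{-1}\operatorname{Var}(Y_i\mid X_1^n=x).$$
Gaussian integration by parts yields
$$\sum_{i=1}^n\mathbb E\operatorname{Var}(Y_i\mid X_1^n)=\theta\,\mathbb E\langle X_1^n,Y_1^n\rangle=n\theta Q^0(\nu)+o(n).$$
Thus $\int(y_0-F(x))^2d\lambda\ge\theta Q^0(\nu)>0$ for every bounded continuous $F$ that depends on finitely many coordinates. Such functions are dense in $L^2(\mu)$. So under $\lambda$, the variable $Y_0$ is not a function of $X$. ∎

## 7. Proof of Theorem 4

For an event depending on $k$ consecutive symbols, the empirical frequency over sliding windows has variance at most $2(k+\sum_j\beta(j))/(N-k+1)$. So over an alphabet of size $m$, and for $k\le N/2$, the empirical $k$-block law has expected total variation error
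$$O\big(m^k\sqrt{k/N}\big).\tag{7}$$

**Part 1.** Partition $[0,1]^d$ into cubes of side $1/k$. Let $[x]$ denote the sequence $x$ with each entry rounded to the centre of its cube. Let $\hat\pi$ be an optimal coupling of the empirical $k$-block laws of the two rounded samples. Define
$$\hat T(x_1^k)=\int y\,\hat\pi(dy\mid[x_1^k]),$$
using the point mass at $0$ as the kernel on unobserved blocks.

Since $k^{dk}=N^{o(1)}$, the error (7) tends to zero for both samples. Every subsequence of sample sizes has a further subsequence along which both total variation errors tend to zero almost surely. Fix data for which they do.

Draw a fresh $X\sim\mu$, and then $Z\sim\hat\pi(\cdot\mid[X_1^k])$. The law of $([X_1^k],Z)$ is within $o(1)$ of $\hat\pi$ in total variation. The cost per symbol is bounded, and rounding moves each entry by $O(1/k)$. Therefore
$$W_2^2(\operatorname{law}Z,\nu_k)=o(k),\qquad\mathbb E|X_1^k-Z|^2\le C_k+o(k).$$
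Lemma 7 and Jensen's inequality show that the loss of $\hat T$ tends to zero along this subsequence. So the loss tends to zero in probability. It is bounded, so it also tends to zero in expectation.

**Part 2, upper bound.** Let both alphabets have at most $m\ge2$ letters, and take $k=\lfloor\log N/(4\log m)\rfloor$. As in [OMN], estimate $S$ by $1/k$ times the optimal cost between the empirical $k$-block laws. By (7), this is within $O(N^{-1/4}\sqrt k)$ of $C_k/k$ in expectation. The proof of Lemma 5 applies to any bounded cost and gives $|C_k/k-S|=O(1/k)$.

**Part 2, lower bound.** Let $k=\lceil3\log_2N\rceil$, and write letters as $(W_i,U_i,V_i)\in\{0,1\}^3$. Under $\mu^0$ all bits are independent, $W_i$ has mean $1/k$, and $U_i,V_i$ are fair. Call a maximal interval of zeros of $W$ a *run* if its length lies in $[k,2k]$. Runs occur with frequency at least $c_0/k$, for an absolute constant $c_0>0$.

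Let $\Theta$ be a function from binary words with length in $[k,2k]$ to $\{0,1\}$. Define $\mu^\Theta$ by drawing $(W,U)$ as before, and then drawing $V$ uniformly subject to
$$\sum_{i\in I}V_i\equiv\Theta(U_I)\pmod2\qquad\text{on every run }I .$$

Any proper subset of the bits $V_I$ is uniform. So given $W$, the letters at sites $\le-1$ and the letters at sites $\ge2$ are independent. Their conditional laws depend only on $W_{\le0}$ and on $W_{\ge1}$ respectively. Hence $\beta(3)=0$.

Under $\mu^0$, half of the runs violate the constraint. In any joining with $\mu^\Theta$, each violation forces a mismatch in that run or at an adjacent site. Each site serves at most two runs. Thus $\bar d(\mu^\Theta,\mu^0)\ge c_0/(4k)$ for every $\Theta$.

Now choose $\Theta$ uniformly at random. Except with probability at most $N^22^{-k}\le1/N$, the runs that meet $[1,N]$ have distinct words $U_I$. Their parities are then independent and fair. So the sample law, averaged over $\Theta$, is within $1/N$ of the sample law under $\mu^0$ in total variation. Every estimator therefore has expected error at least a constant times $1/k$, either at the pair $(\mu^0,\mu^0)$ or at some pair $(\mu^\Theta,\mu^0)$. ∎

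## 8. Open questions

Theorems 1 and 3 do not locate the exact mixing rate at which the conclusion breaks down. The proof of Theorem 1 also uses that an interval has a boundary of bounded size, so the problem for random fields on $\mathbb Z^m$ with $m\ge2$ is not settled here.
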